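\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\partial}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\proc}[1]{\medbreak\noindent{\it #1}\hspace{1ex}\ignorespaces}
\newcommand{\ep}{\noindent{\hfill $\Box$}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Simple closed geodesics for linear connections]{Simple closed geodesics for arbitrary linear connections on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shall prove that every linear connection on a closed orientable surface of genus $g\ge2$ has $3g-3$ disjoint simple closed geodesics forming a pants decomposition, and that there may be no simple closed geodesic in any other non-trivial isotopy class. We shall also show that every linear connection on a closed non-orientable surface of non-positive Euler characteristic has a non-contractible simple closed geodesic. It follows that the torus is the only closed aspherical surface carrying a connection without closed geodesics.
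\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide on which closed aspherical surfaces every linear connection has a closed geodesic, and to find how many simple closed geodesics are forced by the topology.

A \emph{geodesic} for a smooth linear connection $\nabla$ on a surface $S$ is a non-constant curve $\sigma$ with $\nabla_{\sigma'}\sigma'\equiv0$. It is \emph{closed} if it comes back to its initial point with a positive multiple of its initial velocity, and \emph{simple closed} if moreover its support is an embedded circle. We make no assumption on $\nabla$: it may be incomplete, and it need not preserve a metric or a volume form. For instance, the trajectories of a Gaussian thermostat are the geodesics of a Weyl connection (see \cite{woj}).

For the Levi-Civita connection of a Riemannian metric, closed geodesics are found by minimizing length, an approach going back to Hadamard \cite{had}. Every non-trivial free homotopy class contains one, and on an orientable surface a shortest curve in the class of a simple curve is simple (see \cite{fhs}). For a general connection there is no functional to minimize, and the geodesic flow may have attractors. The conclusion itself can fail: the computations of Abate and Bianchi \cite[Section~7]{ab} show that most holomorphic connections on a complex torus have no closed geodesic at all. One is thus led to ask whether this can happen on other surfaces.

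The positive answers we have found in the literature concern special connections. Galloway \cite{gal} proved that a compact Lorentzian surface has a closed geodesic, and Suhr \cite{suhr} that it has at least two; in higher dimension there are pseudo-Riemannian counterexamples (see \cite{abz, ac}). Boulanger, Ghazouani and Tahar \cite{bgt} found closed geodesics on all dilation surfaces, where the connection is flat, with singularities. Angenent \cite{ang91} developed curve shortening flows general enough to cover any connection, but without a length decreasing along the flow there is no evident reason for them to converge. To our knowledge the question for arbitrary connections has been open.

We shall answer it for all closed surfaces with $\chi(S)\le0$. If $S$ is not the torus, then every connection on $S$ has a non-contractible \emph{simple} closed geodesic (Theorems~\ref{pants} and~\ref{klein}). If $S$ is orientable of genus $g\ge2$, then every connection has a whole pants decomposition made of closed geodesics (Theorem~\ref{pants}), and this is optimal (Proposition~\ref{sharp}). Our arguments do not cover the sphere and the projective plane.

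The main idea is to stop geodesic arcs as soon as they hit one another. This produces a graph with very few edges whose complement is locally convex. When the graph is too small to fill the surface, the complement can be shrunk onto closed geodesics. The use of convex domains to produce closed geodesics is classical in Riemannian geometry (see, e.g., \cite{cg, ban}, and \cite{pet} for a recent instance), and our shrinking procedure is a version for convex sets of the disc flow of Hass and Scott \cite{hs}. What matters here is that it can be carried out without lengths. The small surfaces, for which the graph can fill, are handled by passing to coverings.

The paper is organized as follows. In Section~\ref{prelim} we study convex sets. In Section~\ref{graphs} we introduce geodesic graphs and treat surfaces with large topology. Section~\ref{genusone} is devoted to cyclic coverings of surfaces of genus one. In Section~\ref{negative} we prove the main theorem for surfaces of negative Euler characteristic, and in Section~\ref{kleinsec} we deal with the Klein bottle. Finally, Section~\ref{examples} contains the examples showing that the results are sharp.

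\section{Preliminary notions}\label{prelim}

Throughout, $S$ is a closed connected surface with a smooth linear connection $\nabla$. We fix an auxiliary Riemannian metric, with Levi-Civita connection $D$; distances, angles and areas refer to it. Writing $\nabla=D+\Gamma$, the geodesics of $\nabla$, reparametrized by arc length, are the solutions of
\begin{equation}\label{geod}
D_{\sigma'}\sigma'=F(\sigma')\;,
\end{equation}
where $F(v)$ is the component of $-\Gamma(v,v)$ orthogonal to the unit vector $v$. From now on \emph{geodesic} means solution of \eqref{geod}. Geodesics are then defined for all times and have uniformly bounded curvature, and the closed ones are the periodic solutions. Since $F(-v)=F(v)$, a geodesic run backwards is a geodesic. In particular, \emph{two geodesics that are tangent at a point coincide}.

We shall also work on coverings of $S$, on compact surfaces obtained by cutting along geodesic arcs, and on their coverings. A surface with boundary will always be considered as a subset of a slightly larger surface, obtained by adding an outer collar to which the metric and the connection are extended. Interiors and frontiers are taken in the larger surface. In this section $M$ denotes any of these ambient surfaces.

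We recall the local theory (see \cite{whi}). Two nearby points $x$, $y$ are joined by a unique short geodesic $[x,y]$, depending continuously on them. The squared distance from a point is strictly convex along the geodesics near that point. Hence a small closed metric disc $B$ contains $[x,y]$ whenever it contains $x$ and $y$, and it meets any short geodesic in a connected set. Every geodesic in $B$ extends to a \emph{chord} with endpoints on $\de B$, and distinct chords meet at most once. The letter $\rho$ will denote a positive number small enough for these statements to hold on the scale $10\rho$.

\proc{Definition 2.1.}
A closed set $C\subseteq M$ is \emph{$\rho$-convex} if $[x,y]\subseteq C$ for all $x$,~$y\in C$ with $d(x,y)<\rho$. It is \emph{convex} if it is $\rho$-convex for some $\rho>0$.
\medbreak

Intersections and connected components of $\rho$-convex sets are $\rho$-convex, and distinct components are at distance at least $\rho$. A compact surface with piecewise geodesic boundary and interior angles at most $\pi$ is convex.

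\proc{Remark 2.1.}
The closure of an increasing union of $\rho$-convex sets $C_n$ is $\rho$-convex. Each of its interior points is interior to some $C_n$, since it is surrounded by a small geodesic triangle with vertices in some $C_n$.
\medbreak

Let $B$ be a closed disc of radius less than $\rho/4$, and let $Z\subseteq\de B$ be closed. If $Z$ has at least two points, its convex hull $\conv Z$ is obtained from $B$ by removing, for each arc of $\de B\setminus Z$, the cap between the arc and the chord joining its endpoints (the chord itself is kept). Otherwise $\conv Z=Z$.

\proc{Definition 2.2.}
The \emph{peeling} in $B$ of a $\rho$-convex set $C$ is the set
\[
C_B=(C\setminus\Int B)\cup\conv(C\cap\de B)\subseteq C\;.
\]
We say that $C$ is \emph{stable} if $C_B=C$ for a family of discs $B$ whose interiors cover $C$.
\medbreak

\begin{lemma}\label{peel}
Let $C$ be $\rho$-convex. Then:
\begin{enumerate}
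\item[(i)] $C_B$ is $\rho$-convex, and peeling preserves inclusions and commutes with decreasing intersections;
\item[(ii)] every path in $C$ with endpoints in $C_B$ is homotopic, with fixed endpoints, to a path in $C_B$;
\item[(iii)] $C_B$ contains every closed geodesic contained in $C$;
\item[(iv)] if $V$ is $\rho$-convex and $C$ contains $M\setminus\Int V$, then so does $C_B$;
\item[(v)] if $C$ is stable, each component of $C$ is either an embedded geodesic without endpoints or a subsurface with geodesic boundary.
\end{enumerate}
\end{lemma}

\proc{Proof.}
Take $x$, $y\in C_B$ with $d(x,y)<\rho$. Then $[x,y]\subseteq C$, and $[x,y]\cap B$ is empty or a segment with endpoints in $\conv(C\cap\de B)$. Hence $[x,y]\subseteq C_B$. The rest of (i) is clear from the description of the convex hull. For (ii), first replace the path by a geodesic polygon in $C$, and then replace each of its passages through $B$ by a segment. A closed geodesic meets $B$ in chords, whence (iii).

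To prove (iv), take $x\in\Int B\setminus\Int V$. The directions at $x$ pointing to $B\cap\Int V$ form an open arc, possibly empty, containing no pair of opposite directions. So there is a chord through $x$ missing $\Int V$. It lies in $C$, and hence in $C_B$.

Finally, if $C_B=C$ then $C\cap B=\conv(C\cap\de B)$. Near a frontier point lying in $\Int B$, this set coincides either with a chord or with one side of a chord. This gives (v).
\ep
\medbreak

\proc{Definition 2.3.}
A set $C$ \emph{carries} a set $Q$ if every loop in $Q$ is freely homotopic in $M$ to a loop in $C$.
\medbreak

\begin{prop}\label{shrink}
Let $Q\subseteq M$ be a compact connected $\rho$-convex set containing a loop that is not contractible in $M$. Among the compact connected $\rho$-convex subsets of $Q$ carrying $Q$ there is a minimal one. It is either a simple closed geodesic or a subsurface with geodesic boundary.
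\end{prop}

\proc{Proof.}
Let $\{C_i\}$ be a chain of such subsets. Its intersection $C$ is compact, connected and $\rho$-convex, and some $C_i$ lies in the $(\rho/10)$-neighbourhood of $C$. Subdivide a loop in $C_i$ into arcs of diameter less than $\rho/10$, move each vertex to a nearest point of $C$, and join consecutive points by short geodesics. The result is a homotopic loop in $C$. Thus $C$ carries $Q$, and Zorn's lemma gives a minimal element. This element is not contained in a small disc, so it is stable by Lemma~\ref{peel}.(i) and (ii). We conclude by Lemma~\ref{peel}.(v).
\ep
\medbreak

We shall use two standard topological facts about a compact connected surface $Q$ with $\chi(Q)\le0$. If a compact connected subsurface carries $Q$, then its complement consists of discs and boundary collars. If a simple closed curve carries $Q$, then $Q$ is an annulus or a M\"obius band, with that curve as its central circle. So we get:

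\begin{cor}\label{boundary}
Let $Q$ be a compact connected surface, other than a disc, with piecewise geodesic boundary and interior angles at most $\pi$. Then every boundary curve of $Q$ is homotopic in $Q$ to a simple closed geodesic, run once or twice.
\end{cor}

We end this section with a description of thin subsurfaces.

\begin{lemma}\label{thin}
Let $P_0$ be a compact surface with (possibly empty) geodesic boundary. There is $\delta>0$ with the following property. Let $Z\subseteq P_0$ be a compact connected subsurface with non-empty geodesic boundary, containing no metric disc of radius $\delta$. Then $Z$ is an annulus or a M\"obius band. If $Z$ is an annulus, a geodesic arc in $Z$ of length less than $\delta$ with both endpoints on the same boundary curve is contained in that curve.
\end{lemma}

\proc{Proof.}
Consider the arcs of $\de Z$ crossing a disc of radius $20\delta$ centered in $Z$. They have bounded curvature, and their continuations do not cross. So, if $\delta$ is small, they are almost straight and almost parallel, with errors $O(\sqrt\delta)$ in the angles. Since $Z$ contains no disc of radius $\delta$, near each of its points it is a strip of width less than $3\delta$ between two consecutive arcs. The short segments crossing these strips make $Z$ an interval bundle over a circle. If $Z$ is an annulus, the two sides of a strip belong to different boundary curves. A short geodesic in $Z$ stays in one strip, and it meets each side at most once unless it is contained in that side.
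\ep
\medbreak

\section{Geodesic graphs}\label{graphs}

In this section $P_0$ is a compact connected surface with (possibly empty) geodesic boundary and $\chi(P_0)<0$. A closed curve in $P_0$ is \emph{essential} if it is homotopic neither to a point nor into $\de P_0$. A simple closed curve that is not essential bounds a disc or a boundary collar (possibly reduced to the boundary curve itself).

A connection may have many inessential closed geodesics. We begin by cutting away as much as possible along them.

\proc{Definition 3.1.}
A \emph{core} of $P_0$ is a compact connected subsurface $P\subseteq P_0$ with geodesic boundary such that $P_0\setminus P$ consists of discs and boundary collars. In particular, $P_0$ is a core. A core is \emph{minimal} if it contains no other core.
\medbreak

\begin{lemma}\label{core}
Every core contains a minimal core.
\end{lemma}

\proc{Proof.}
Let $\delta$ be given by Lemma~\ref{thin}, and let $a_0>0$ be a lower bound for the area of the discs of radius $\delta$. Among the cores contained in the given one, choose a core $P_1$ whose area exceeds the infimum by less than $a_0$. Choose $\rho$ so that $P_1$ is $\rho$-convex and $[x,y]$ is shorter than $\delta$ whenever $d(x,y)<\rho$.

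We claim that every core $P'\subseteq P_1$ is $\rho$-convex, with this same $\rho$. A boundary curve of $P'$ either belongs to $\de P_1$ or is disjoint from it. So each component $Z$ of the closure of $P_1\setminus P'$ is a planar surface with geodesic boundary, having exactly one boundary curve on $\de P'$. Its area is less than $a_0$, and hence it is an annulus as in Lemma~\ref{thin}. Now take $x$, $y\in P'$ with $d(x,y)<\rho$, so that $[x,y]\subseteq P_1$. If $[x,y]$ left $P'$, it would enter and leave some $Z$ through the same boundary curve, against Lemma~\ref{thin}. The claim follows.

Proposition~\ref{shrink}, applied to $Q=P_1$ with this $\rho$, gives a minimal set $P$. It carries $P_0$ and $\chi(P_0)<0$, so it is a core. By the claim, it contains no other core.
\ep
\medbreak

\proc{Definition 3.2.}
A \emph{geodesic graph of order $k\ge1$} in a core $P$ is a connected union $G$ of $k$ compact geodesic arcs such that:
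\begin{itemize}
\item the interiors of the arcs are embedded, pairwise disjoint, and contained in $\Int P$;
\item each endpoint of each arc lies either on $\de P$ or in the interior of one of the arcs (possibly the same one).
\end{itemize}
A \emph{geodesic graph of order $0$} is a simple closed geodesic in $\Int P$. We denote by $N(G)$ a regular neighbourhood in $P$ of the union of $G$ with the boundary curves of $P$ that it meets.
\medbreak

Counting arcs and endpoints we get $\chi\bigl(N(G)\bigr)=-k$. Since a geodesic passes straight through every vertex, the pieces obtained by cutting $P$ along $G$ have all their interior angles at most $\pi$.

\begin{prop}\label{fill}
Let $P$ be a minimal core of $P_0$ containing no essential simple closed geodesic, and let $G\subset P$ be a geodesic graph of order $k$. Then $P_0\setminus N(G)$ consists of discs and boundary collars. In particular $\chi(P_0)\ge-k$, and if equality holds then $N(G)$ is a deformation retract of $P_0$.
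\end{prop}

\proc{Proof.}
Let $c$ be a boundary curve of $N(G)$. If $c\subseteq\de P$, then it bounds a disc or a collar lying outside $P$. Otherwise $c$ is parallel to a boundary curve of one of the pieces $Q$ of $P$ cut along $G$. By Corollary~\ref{boundary}, $c$ is contractible or homotopic to a multiple of a simple closed geodesic of $Q$. The image of this geodesic in $P$ has no transversal self-intersections, so it is simple, and by hypothesis it is inessential. Hence $c$ bounds a disc or a collar $\Delta$ in $P_0$. It remains to show that $N(G)$ cannot lie in $\Delta$.

If it did, then $Q$ would contain $P\setminus\Delta$, and so it would carry $P_0$. Proposition~\ref{shrink} would give a subsurface $C\subseteq Q$ with geodesic boundary carrying $P_0$. A boundary curve of $C$ that touches $\de Q$ is a whole boundary curve of $Q$, without corners; so $C$ embeds in $P$. Thus $C$ would be a core whose interior misses $G$, against the minimality of $P$.
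\ep
\medbreak

To construct graphs of small order we have to deal with geodesics that never hit anything. We recall that a \emph{geodesic lamination} is a non-empty compact set which is a disjoint union of complete geodesics without transversal self-intersections, its \emph{leaves}. The $\omega$-limit set of a geodesic ray without self-intersections is a geodesic lamination, because a transversal crossing in the limit would force the ray to cross itself (cp.\ \cite[Proposition~4.1]{ab}). Every geodesic lamination contains a minimal one. A minimal one is either a closed geodesic, or has uncountably many leaves, none of them isolated, and every half-leaf is dense in it.

\begin{lemma}\label{three}
Every core $P$ contains a geodesic graph of order at most $3$.
\end{lemma}

\proc{Proof.}
Assume first that $\Int P$ contains a minimal geodesic lamination $\Lambda$. If it is a closed geodesic we are done. Otherwise, choose a short geodesic $\tau$ transversal to $\Lambda$, whose interior meets $\Lambda$ and whose endpoints lie on two different leaves. Follow each of these two leaves in both directions until it first hits $\tau$ again. The two arcs so obtained, together with $\tau$, form a graph of order $3$.

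Assume now that there is no such $\Lambda$. A leaf in $P$ that meets $\de P$ is tangent to it, so the only minimal laminations in $P$ are boundary curves. Draw a geodesic from a point of $\Int P$, and stop it when it first hits $\de P$ or what has already been drawn.

If this never happens, the ray accumulates on a boundary curve $c$. In this case take a short geodesic issuing orthogonally from $c$ and missing the starting point. Let $x$ be the point where the ray first meets it, and let $\tau$ be its portion between $c$ and $x$. We draw $\tau$, and we stop the ray when it next hits $\tau$, as it must.

Now extend the geodesic backwards from its starting point by the same rule. If a second auxiliary segment is needed, choose it disjoint from the part of the graph drawn in the first step. We obtain a graph made of one geodesic arc and at most two auxiliary segments.
\ep
\medbreak

Lemma~\ref{core}, Proposition~\ref{fill} and Lemma~\ref{three} together give:

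\begin{cor}\label{large}
If $\chi(P_0)\le-4$, then every core of $P_0$ contains an essential simple closed geodesic.
\end{cor}

\section{Surfaces of genus one}\label{genusone}

A graph of order $1$ can fill a one-holed torus or a Klein bottle, so these surfaces need another argument. In this section $P$ is a compact orientable surface of genus one with (possibly empty) geodesic boundary, and $\bar P$ is the torus obtained by capping the boundary curves with discs. We let $\hat P\to P$ be the restriction of an infinite cyclic covering of $\bar P$, and $b$ a generator of its deck group. The surface $\hat P$ has two ends, and we say that a set \emph{reaches} an end if it meets every neighbourhood of that end.

\begin{lemma}\label{ends}
Let $C\subseteq\hat P$ be a convex set with $C\subseteq bC$. Assume that $C$ and $\hat P\setminus\Int C$ each contain a closed connected set reaching the same end. Then $P$ contains a non-separating simple closed geodesic.
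\end{lemma}

\proc{Proof.}
Translate $C$ by the powers of $b$ or of $b^{-1}$, whichever brings points near the given end back to a fixed compact set. We get a monotone sequence of $\rho$-convex sets. Let $L$ be its intersection if it is decreasing, and the closure of its union if it is increasing. Then $L$ is $\rho$-convex and $b$-invariant. Taking limits of the translates of the two connected sets, and using Remark~2.1 in the increasing case, we see that both $L$ and $\hat P\setminus\Int L$ contain unbounded connected sets.

Some component of the compact convex set $L/\langle b\rangle$ therefore contains a loop that is not contractible in $\bar P$. By Proposition~\ref{shrink}, this component has a subset $Q$, still containing such a loop, which is a simple closed geodesic or a connected subsurface with geodesic boundary. In the first case we are done.

In the second case, suppose that all the boundary curves of $Q$ were contractible in $\bar P$. Then $\bar P\setminus\Int Q$ would be a finite union of disjoint closed discs, and every connected subset of $\hat P\setminus\Int L$ would be bounded, a contradiction. So some boundary curve of $Q$ is non-separating.
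\ep
\medbreak

\begin{prop}\label{loop}
Assume that $\de P\ne\emptyset$, and that $\Int P$ contains a non-separating simple closed curve $\lambda$ which is geodesic except for one corner. Then $P$ contains a non-separating simple closed geodesic.
\end{prop}

\proc{Proof.}
Let $\hat P$ be the covering dual to $\lambda$. A lift of $\lambda$ separates the two ends. Let $C_0$ be the closed side on which the angle at the corner is less than $\pi$; it is $\rho$-convex for some $\rho$. We call \emph{lower} the end contained in $C_0$, and we choose $b$ so that $C_0\subseteq bC_0$.

Cover $P$ by the interiors of finitely many small discs $B_1,\ldots,B_m$. Peel $C_0$ simultaneously in all the lifts of $B_1$, then in all the lifts of $B_2$, and so on, cyclically. By Lemma~\ref{peel} we get a decreasing sequence of connected $\rho$-convex sets $C_n$ with $C_n\subseteq bC_n$. Each of them contains all the boundary circles of $\hat P$ lying in $C_0$, since these are closed geodesics. The intersection $C$ of the $C_n$ is stable, by Lemma~\ref{peel}.(i), and it satisfies $C\subseteq bC$. Every $C_n$ connects a fixed boundary circle to the lower end, so $C$ contains a closed connected set reaching that end.

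Let $\Omega$ be the component of $\hat P\setminus C$ containing $\hat P\setminus C_0$. If $\Omega$ reaches the lower end, we conclude by Lemma~\ref{ends}. If not, the frontier of $\Omega$ in $\hat P$ is compact and separates the two ends. It consists of simple closed geodesics, and one of them, say $\beta$, is not contractible in the cylinder covering $\bar P$. For $k>0$, the curve $\beta$ lies in $b^kC$ and $b^k\beta$ lies on the frontier of $b^kC$, so the two curves cannot cross. Hence $\beta$ projects to a non-separating simple closed geodesic of $P$.
\ep
\medbreak

\section{Surfaces of negative Euler characteristic}\label{negative}

We can now remove the assumption on the Euler characteristic in Corollary~\ref{large}.

\begin{prop}\label{essential}
Let $P_0$ be a compact connected surface with (possibly empty) geodesic boundary and $\chi(P_0)<0$. Assume that $\chi(P_0)\le-2$, or that $\de P_0=\emptyset$, or that $P_0$ is a one-holed torus. Then $P_0$ contains an essential simple closed geodesic.
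\end{prop}

\proc{Proof.}
Suppose not, and let $P$ be a minimal core of $P_0$. Since $\pi_1(P_0)$ surjects onto $\Z$, there is a connected covering of $P_0$ of degree $4$. The preimage of $P$ is a core of this covering. By Corollary~\ref{large} it contains an essential simple closed geodesic, whose projection is an essential closed geodesic $\sigma$ in $\Int P$. By our assumption, $\sigma$ has a transversal self-intersection.

Starting from any point, follow $\sigma$ until it first hits the arc already drawn. This closes up a simple loop $\lambda$ with one corner. Then follow $\sigma$ backwards from the starting point until it first hits what has been drawn. We obtain a geodesic graph $G\supseteq\lambda$ of order $1$. By Proposition~\ref{fill} we have $\chi(P_0)=-1$, and $P_0$ deformation retracts onto $G$. In particular $\de P_0\ne\emptyset$.

The only case left is that of the one-holed torus. Here $\lambda$, being a cycle of $G$, is non-zero in the homology of $P_0$, and so it is non-separating. Proposition~\ref{loop} then gives an essential simple closed geodesic, a contradiction.
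\ep
\medbreak

Our main result follows.

\begin{theo}\label{pants}
Let $\nabla$ be a smooth linear connection on a closed connected surface $S$ with $\chi(S)<0$. Then $\nabla$ has a non-contractible simple closed geodesic. If $S$ is orientable of genus $g$, then $\nabla$ has $3g-3$ pairwise disjoint simple closed geodesics that cut $S$ into pairs of pants.
\end{theo}

\proc{Proof.}
The first assertion is Proposition~\ref{essential} with $P_0=S$. If $S$ is orientable, take a maximal family of disjoint, non-contractible, pairwise non-isotopic simple closed geodesics. It is finite, and it cuts $S$ into surfaces with geodesic boundary and negative Euler characteristic. If one of these is not a pair of pants, then it is a one-holed torus or has $\chi\le-2$. Proposition~\ref{essential} gives an essential simple closed geodesic in it. This geodesic cannot touch the boundary, so it enlarges the family, a contradiction.
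\ep
\medbreak

\proc{Remark 5.1.}
We have used only that $F$ in \eqref{geod} is smooth, orthogonal to $v$, and even. So Theorem~\ref{pants}, as well as Theorem~\ref{klein} below, holds for every equation of this form, whether or not it comes from a connection.
\medbreak

\section{The Klein bottle}\label{kleinsec}

Write the Klein bottle as $S=\R^2/\langle a,b\rangle$, where
\[
a(x,y)=(x+1,-y)\;,\qquad b(x,y)=(x,y+1)\;.
\]
We shall use the cylinder $A=\R^2/\langle a^2\rangle$ and the torus $T=A/\langle b\rangle$. On $A$ the map $a$ is an involution exchanging the two ends, and $aba=b^{-1}$.

A \emph{lower set} in a cylinder is a closed set containing a neighbourhood of the lower end and missing a neighbourhood of the upper end. \emph{Upper sets} are defined symmetrically. If $\alpha$ is a non-contractible simple closed curve, we denote by $U(\alpha)$ the lower set bounded by $\alpha$. Several arguments below consist in intersecting a lower set with its translates, a device familiar from Aubry--Mather theory (see, e.g., \cite{ang90}).

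\begin{lemma}\label{highest}
In a cylinder covering $S$, let $W$ be a convex lower set and $V$ a convex upper set such that $W\cup\Int V$ is the whole cylinder. Then $W$ contains a non-contractible simple closed geodesic $\beta$ such that every other one in $W$ lies in $U(\beta)$. Moreover, $\beta\subseteq V$.
\end{lemma}

\proc{Proof.}
Choose $\rho$ so that both sets are $\rho$-convex. Let $C\subseteq W$ be the smallest $\rho$-convex set containing the complement of $\Int V$ and all the non-contractible simple closed geodesics of $W$. It is a lower set, and it is stable by Lemma~\ref{peel}.(i), (iii) and (iv). So its frontier is a finite union of disjoint simple closed geodesics, contained in $V$. Let $\beta$ be the highest non-contractible one. Above $\beta$, the set $C$ is contained in finitely many disjoint discs. Hence every non-contractible loop of $C$ lies in $U(\beta)$.
\ep
\medbreak

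We shall call $\beta$ the \emph{highest geodesic} of $W$.

\begin{prop}\label{barrier}
If $A$ contains a convex lower set, then $S$ contains a non-contractible simple closed geodesic.
\end{prop}

\proc{Proof.}
For a lower set $W\subset A$ put $W^*=A\setminus\Int(aW)$. This is again a lower set. The operation reverses inclusions, turns finite intersections into unions, and satisfies $(bW)^*=b^{-1}W^*$ and $U(\alpha)^*=U(a\alpha)$. Call a convex lower set $W$ \emph{good} if
\[
W\subseteq bW\qquad\hbox{and}\qquad W^*\subseteq W\;.
\]
If $W_0$ is any convex lower set, then $\bigcap_{j\ge m}b^jW_0$ is good for large $m$.

If $W$ is good, Lemma~\ref{highest} applies with $V=aW$. The highest geodesic $\beta$ of $W$ satisfies $b^{-1}\beta\subseteq W$ and $a\beta\subseteq W$, so both these curves lie in $U(\beta)$. Thus $U=U(\beta)$ is good, and it is bounded by a closed geodesic.

Among all good sets $U$ bounded by a closed geodesic, and all integers $k\ge1$ with $U\subseteq b^kU^*$, choose a pair with $k$ minimal. Suppose that $k\ge2$, and put
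\[
W=U\cap b^{k-1}U^*\;,\qquad\hbox{so that}\qquad W^*=U^*\cup b^{1-k}U\;.
\]
The set $W$ is convex. From $U\subseteq bU$ we get $U^*\subseteq bU^*$, and hence $W\subseteq bW$. Both $U^*$ and $b^{1-k}U$ are contained in $U$. They are also contained in $bU^*\subseteq b^{k-1}U^*$. So $W$ is good. Let $U'$ be the lower set bounded by the highest geodesic of $W$. Then $U'$ is good and $U'\subseteq W\subseteq U$, whence
\[
U'\subseteq b^{k-1}U^*\subseteq b^{k-1}(U')^*\;,
\]
against the minimality of $k$.

Therefore $k=1$, and we have a chain
\[
\cdots\subseteq b^{-1}U\subseteq U^*\subseteq U\subseteq bU^*\subseteq bU\subseteq\cdots\;.
\]
The boundaries of these sets are all the images of $\de U$ under the deck group of $A\to S$. No two of them cross, so $\de U$ projects onto a simple closed geodesic of $S$, which is not contractible.
\ep
\medbreak

\begin{theo}\label{klein}
Every smooth linear connection on the Klein bottle has a non-contractible simple closed geodesic.
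\end{theo}

\proc{Proof.}
By Proposition~\ref{barrier} we can assume that $A$ contains no convex lower set. Applying $a$, we see that it contains no convex upper set either.

By a \emph{polygon} we shall mean a non-contractible, piecewise geodesic, simple closed curve in $A$. Fix a polygon $\alpha_0$ contained in $\{|y|<1/4\}$, and a small $\rho$. Let $\alpha$ be a polygon, and let $p$, $q\in\alpha$ be such that $d(p,q)<\rho$ and the interior of $[p,q]$ lies above $\alpha$. Then $[p,q]$ bounds a disc together with one arc of $\alpha$. A \emph{move} consists in replacing that arc by $[p,q]$. A move enlarges $U(\alpha)$, and it creates no new vertex at which the angle of $U(\alpha)$ is less than $\pi$.

Let $\mathcal P$ be the set of polygons obtained from $\alpha_0$ by finitely many moves. Every $\alpha\in\mathcal P$ passes through a vertex of $\alpha_0$. Indeed, otherwise all the angles of $U(\alpha)$ would be at least $\pi$, and the upper side of $\alpha$ would be convex.

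Let $H$ be the closure of $\bigcup_{\alpha\in\mathcal P}U(\alpha)$. A segment $[p,q]$ with $p$, $q\in U(\alpha)$ and $d(p,q)<\rho$ can be absorbed in $U(\alpha)$ by finitely many moves. So, if $U(\alpha)\subseteq U(\alpha')$, any sequence of moves on $\alpha$ can be matched by moves on $\alpha'$ preserving the inclusion. It follows that any two polygons of $\mathcal P$ lie below a third one, that $H$ is $\rho$-convex, and that $H\subseteq bH$.

The set $H$ is connected and it is not a lower set, so it reaches the upper end. Choose polygons $\alpha_n\in\mathcal P$ such that the sets $U(\alpha_n)$ increase and their interiors cover $\Int H$; this is possible by the argument in Remark~2.1. The closed upper sides of the $\alpha_n$ form a decreasing sequence of connected sets joining $\alpha_0$ to the upper end. Their intersection misses $\Int H$, and it contains a closed connected set reaching the upper end. By Lemma~\ref{ends}, the torus $T$ contains a non-contractible simple closed geodesic $c$. Let $a^{2r}b^s$ be its homotopy class. We cannot have $s=0$, because then a lift of $c$ would bound a convex lower set in $A$.

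Let us show that $r=0$. Suppose that $rs\ne0$, and call \emph{walls} the lifts to $\R^2$ of $c$ and of $ac$. They form two periodic families of embedded lines, at bounded distance from straight lines with the independent directions $(2r,s)$ and $(2r,-s)$. Repeat the construction of $\mathcal P$ with a $\rho$ so small that every $[p,q]$ with $d(p,q)<\rho$ meets each wall in a connected set.

For each wall choose one of the two closed half-planes that it bounds. Let $n(\alpha)$ be the sum, over all walls, of the total variations of the characteristic functions of these half-planes along one period of a lift of $\alpha$. This number is finite. Each of these functions is monotone along $[p,q]$, so moves do not increase $n$. On the other hand, the number of walls separating two points of $\R^2$ tends to infinity with their distance. So the polygons of $\mathcal P$ have uniformly bounded diameter. Since they all meet $\alpha_0$, the new set $H$ is a convex lower set, a contradiction.

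Thus $c$ lifts to a closed geodesic $\tilde c$ in the cylinder $\R^2/\langle b\rangle$. The deck group of this cylinder over $S$ is generated by $a$, which preserves each end; we regard $x\to-\infty$ as the lower end. Put $W=\bigcap_{j\ge0}a^jU(\tilde c)$. Lemma~\ref{highest} applies to $W$, taking as $V$ the upper side of $a^{-m}\tilde c$ with $m$ large. Since $a^{-1}W\subseteq W$, the highest geodesic $\beta$ of $W$ satisfies $a^{-1}U(\beta)\subseteq U(\beta)$. Hence no two translates of $\beta$ cross, and $\beta$ projects onto a non-contractible simple closed geodesic of $S$.
\ep
\medbreak

\section{Examples}\label{examples}

We first show that Theorem~\ref{pants} cannot be improved. We use the connection with a rotating parallel frame by which Bates \cite{bates} showed that a complete connection on a compact surface need not be geodesically connected.

\begin{prop}\label{sharp}
Let $c_1,\ldots,c_{3g-3}$ be a pants decomposition of a closed orientable surface $S$ of genus $g\ge2$. There is a torsion-free connection on $S$ such that every non-contractible simple closed geodesic is isotopic to one of the $c_j$.
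\end{prop}

\proc{Proof.}
Choose disjoint annuli $\R/\Z\times[0,1]$ around the curves $c_j$, with coordinates $(\theta,t)$. On each of them put
\[
X=\cos(\pi t)\,\de_\theta+\sin(\pi t)\,\de_t\;,\qquad Y=-\sin(\pi t)\,\de_\theta+\cos(\pi t)\,\de_t\;.
\]
Using a partition of unity, choose a connection on $S$ for which $X$ and $Y$ are parallel on these annuli. Removing its torsion does not change the geodesics.

As long as it stays in one of the annuli, an affinely parametrized geodesic has velocity $uX+vY$ with $u$ and $v$ constant, so that $t'=u\sin(\pi t)+v\cos(\pi t)$. The right-hand side equals $v$ at $t=0$ and $-v$ at $t=1$, so it vanishes somewhere in $[0,1]$. Hence no geodesic crosses the annulus. Every closed geodesic can then be homotoped into one pair of pants, where the only non-contractible simple classes are those of the boundary curves.
\ep
\medbreak

In particular, in contrast with the Riemannian case, no prescribed free homotopy class of simple curves on $S$ contains a closed geodesic for every connection.

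We finally come back to the torus. Consider the holomorphic connection on $\C/(\Z\oplus\lambda\Z)$ represented by the form $\mu\,dz$, with $\mu\ne0$. By \cite[Proposition~7.2]{ab}, each of its closed geodesics is the projection of a straight line parallel to $\bar\mu$. So there is none when $\bar\mu$ is not a real multiple of a lattice vector. Together with Theorems~\ref{pants} and~\ref{klein}, this gives the classification announced in the introduction.

\begin{theo}
Let $S$ be a closed connected surface with $\chi(S)\le0$. The following are equivalent:
\begin{enumerate}
\item every smooth linear connection on $S$ has a closed geodesic;
\item every smooth linear connection on $S$ has a non-contractible simple closed geodesic;
\item $S$ is not the torus.
\end{enumerate}
\end{theo}

\begin{thebibliography}{ABZ24}

\bibitem[AB14]{ab}
M.~Abate and F.~Bianchi.
\newblock A {P}oincar\'e-{B}endixson theorem for meromorphic connections on {R}iemann surfaces.
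\newblock arXiv:1406.6944, 2014.

\bibitem[ABZ24]{abz}
S.~Allout, A.~Belkacem and A.~Zeghib.
\newblock On closed geodesics in {L}orentz manifolds.
\newblock {\em Geom. Funct. Anal.}, 34, 2024.

\bibitem[AC26]{ac}
S.~Allout and S.~Chaib.
\newblock Closed geodesics on compact semi-{R}iemannian manifolds.
\newblock arXiv:2610.23552, 2026.

\bibitem[Ang90]{ang90}
S.~Angenent.
\newblock Monotone recurrence relations, their {B}irkhoff orbits and topological entropy.
\newblock {\em Ergodic Theory Dynam. Systems}, 10:15--41, 1990.

\bibitem[Ang91]{ang91}
S.~Angenent.
\newblock Parabolic equations for curves on surfaces. {II}.
\newblock {\em Ann. of Math.}, 133:171--215, 1991.

\bibitem[Ban81]{ban}
V.~Bangert.
\newblock Geodesics and totally convex sets on surfaces.
\newblock {\em Invent. Math.}, 63:507--517, 1981.

\bibitem[Bat98]{bates}
L.~Bates.
\newblock You can't get there from here.
\newblock {\em Differential Geom. Appl.}, 8:273--274, 1998.

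\bibitem[BGT21]{bgt}
A.~Boulanger, S.~Ghazouani and G.~Tahar.
\newblock Closed geodesics in dilation surfaces.
\newblock arXiv preprint, 2021.

\bibitem[CG72]{cg}
J.~Cheeger and D.~Gromoll.
\newblock On the structure of complete manifolds of nonnegative curvature.
\newblock {\em Ann. of Math.}, 96:413--443, 1972.

\bibitem[FHS82]{fhs}
M.~Freedman, J.~Hass and P.~Scott.
\newblock Closed geodesics on surfaces.
\newblock {\em Bull. London Math. Soc.}, 14:385--391, 1982.

\bibitem[Gal86]{gal}
G.~J. Galloway.
\newblock Compact {L}orentzian manifolds without closed nonspacelike geodesics.
\newblock {\em Proc. Amer. Math. Soc.}, 98:119--123, 1986.

\bibitem[Had98]{had}
J.~Hadamard.
\newblock Les surfaces \`a courbures oppos\'ees et leurs lignes g\'eod\'esiques.
\newblock {\em J. Math. Pures Appl.}, 4:27--73, 1898.

\bibitem[HS94]{hs}
J.~Hass and P.~Scott.
\newblock Shortening curves on surfaces.
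\newblock {\em Topology}, 33:25--43, 1994.

\bibitem[Pet26]{pet}
A.~Petrunin.
\newblock Tori without contractible closed geodesics.
\newblock arXiv:2611.33500, 2026.

\bibitem[Suh13]{suhr}
S.~Suhr.
\newblock Closed geodesics in {L}orentzian surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 365:1469--1486, 2013.

\bibitem[Whi32]{whi}
J.~H.~C. Whitehead.
\newblock Convex regions in the geometry of paths.
\newblock {\em Quart. J. Math.}, 3:33--42, 1932.

\bibitem[Woj00]{woj}
M.~P. Wojtkowski.
\newblock W-flows on {W}eyl manifolds and {G}aussian thermostats.
\newblock {\em J. Math. Pures Appl.}, 79:953--974, 2000.

\end{thebibliography}
\end{document}
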